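# Worst-case and average effects of data gaps on ringdown signals with space-based joint observation

Claude

*Autonomous unpublished manuscript*

## Abstract

Data gaps will degrade ringdown measurements by Taiji, LISA and TianQin. At a 75% duty cycle, simulations with windowed signals give an average error increase of 2.1 for the (2,2) mode and 1.6 for the (3,3) mode. We prove bounds on the error increase for the exact likelihood of gapped data, with colored noise and any number of modes and detectors. First, we bound the worst case over all gap patterns of a given total length. The bound on the error volume is attained in white noise. For a $2\times10^6M_\odot$ remnant, its exponent is within 20% of the optimum in the instrumental noise of LISA or Taiji. Second, short random gaps are equivalent, between explicit limits, to a rise in the white noise floor. At a 75% duty cycle, the resulting bound on the average error increase tends to 1.155 for every parameter. Third, exponentially distributed gaps give the errors a power-law tail, and the tail indices of independent detectors add. The average error diverges once the mean gap is longer than about one damping time per detector. The duty cycle alone therefore does not determine the average degradation.

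## I. INTRODUCTION

Space-based gravitational wave (GW) observatories will record the ringdown of massive black hole binaries at high signal-to-noise ratio (SNR). Measuring several quasinormal modes (QNMs) in one ringdown tests the no-hair theorem [1]. However, maintenance and instrumental failures interrupt the data, and studies for LISA assume a duty cycle of 75% [2].

The effects of gaps have been simulated for Galactic binaries [3] and massive black hole binaries [4]. Gaps can be treated by data augmentation [5,6] or inpainting [7], including when the noise changes across them [8]. Burke et al. derived the exact likelihood and Fisher information matrix (FIM) of gapped data, and evaluated them for selected gap configurations [9,10].

The closest work is that of Shi et al. [11], who studied parameter estimation (PE) for ringdown by inserting windowed signals into the stationary inner product. They found average error ratios of about 2.1 and 1.6 for the (2,2) and (3,3) modes, falling to about 1.5 and 1.3 with two detectors. Their worst case comes from moving a single gap along the signal. These studies leave open how much an arbitrary pattern can cost, and how the average depends on the gap duration.

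We address both questions analytically. Read backward in time, a ringdown is an unstable linear system, so the problem is related to Kalman filtering with lost observations. Divergent mean errors and power-law tails are known there [12–14], and Sec. V C adapts that mechanism to QNMs and detector networks. Representing independent erasures as additive noise is also an idea from control theory [15]. To our knowledge, the worst-case bound of Sec. V A and the colored-noise bound for correlated gaps in Sec. V B are new.

Section II defines the gaps, and Sec. III gives the noise and signal models. Section IV proves an inequality for detector networks. Section V contains the results, and Sec. VI discusses their scope.

## II. DATA GAPS

The data are sampled at interval $\Delta$ and indexed by $t=0,1,2,\ldots$, where $t=0$ is the start of the ringdown analysis. The window $G_t$ is 1 for a recorded sample and 0 for a lost one. It is independent of the noise.

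For random gaps, let $p$ be the duty cycle, $q=1-p$, and $T\ge\Delta/p$ the mean gap duration. Place a cut between each pair of adjacent samples independently with probability

$$\nu=\frac{\Delta}{pT}.\tag{1}$$

We call the stretch between consecutive cuts a *slot*. Each slot is recorded independently with probability $p$.

Then $G_t$ is a stationary Markov chain. At each step, a gap ends with probability $\Delta/T$, and a recorded stretch ends with probability $q\Delta/(pT)$. This is the sampled form of the exponential waiting law in Ref. [11], with exponential gap durations as well. We define the recovery rate $\mu$ by

$$e^{-\mu\Delta}=1-\Delta/T,\tag{2}$$

so that $\mu\simeq1/T$ for $\Delta\ll T$.

## III. METHODOLOGY

### A. Noise Model

There are $C$ channels with independent, stationary Gaussian noise. We omit the channel index $j$ where possible. The one-sided spectrum $P(f)$, extended evenly, is assumed to be bounded and to satisfy $P(f)\ge P_0>0$ in the Nyquist band. The noise is then a sum $u+e$ of independent parts, with covariance

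$$\Sigma=Q+RI,\qquad Q\succeq0,\qquad R=\frac{P_0}{2\Delta}.\tag{3}$$

Here $e$ is the white floor, and $\succeq$ denotes the positive semidefinite order. We measure the color of the noise by the rate

$$\Omega=\int_{-1/2\Delta}^{1/2\Delta}\ln\frac{P(f)}{P_0}\,df .\tag{4}$$

By the Kolmogorov–Szegő formula [16], the variance of one noise sample given all later ones is $Re^{\Omega\Delta}$.

For illustration we use the displacement noise of Refs. [11,17], with the response assigned to the signal:

$$P=S_x\left[1+\frac{f_2^4}{f^4}\right]+\frac{4S_a}{(2\pi f)^4}\left[1+\frac{f_1^2}{f^2}\right]\left[1+\frac{f^4}{f_3^4}\right],\tag{5}$$

where $(f_1,f_2,f_3)=(0.4,2,8)$ mHz. We flatten it below an arbitrarily low frequency, which only reduces $\Omega$. Set

$$P_0=S_x+\frac{4S_a}{(2\pi f_3)^4},\qquad P_0f_c^4=S_xf_2^4+\frac{4S_a}{(2\pi)^4}.$$

Then $P/P_0\le(1+f_c^4/f^4)(1+f_1^2/f^2)$. Since $\int_0^\infty\ln(1+x^{-n})\,dx=\pi/\sin(\pi/n)$,

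$$\Omega\le2\pi(\sqrt2f_c+f_1)\tag{6}$$

at every sampling rate. Table I evaluates this bound. A Galactic foreground can be included by adding it to $P$ in Eq. (4).

**TABLE I.** Instrumental parameters [11] and the bound (6).

| | LISA | Taiji | TianQin |
|---|---|---|---|
| $\sqrt{S_x}$ (pm Hz$^{-1/2}$) | 15 | 8 | 1 |
| $\sqrt{S_a}$ (fm s$^{-2}$ Hz$^{-1/2}$) | 3 | 3 | 1 |
| $f_c$ (mHz) | 3.28 | 4.31 | 6.31 |
| Bound on $\Omega$ (s$^{-1}$) | 0.032 | 0.041 | 0.059 |

### B. Ringdown Signal

As in time-domain spectroscopy [18], we use only data with $t\ge0$. The signal of $N$ modes is

$$h_{t,j}=\mathrm{Re}\sum_{k=1}^NA_{kj}z_k^t,\qquad z_k=e^{(i\omega_k-1/\tau_k)\Delta}.\tag{7}$$

The nonzero amplitudes $A_{kj}$ include the detector response. The $2N$ numbers $z_k,z_k^*$ are assumed distinct.

We consider two kinds of parametrization. In a *general model*, $A_{kj}$ and $z_k$ are any smooth functions of parameters $\theta$, such as the source parameters and no-hair deviations of Ref. [11]. In the *free-amplitude model*, the parameters are the $m=2N(C+1)$ real components of $A_{kj}$ and $\ln z_k$. In both cases,

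$$\delta h_{t,j}=\mathrm{Re}\sum_k\left(\delta A_{kj}+tA_{kj}\,\delta\ln z_k\right)z_k^t .\tag{8}$$

In one channel, all such sequences form a real space $\mathcal H$ of dimension $4N$. They obey a linear recurrence of order $4N$ with nonzero roots, so any $4N$ consecutive samples determine them.

We will need the rates

$$\bar\gamma=\frac1N\sum_k\frac1{\tau_k},\qquad K=8\sum_k\frac1{\tau_k}+\Omega .\tag{9}$$

Our reference source has redshifted mass $M_z=2\times10^6M_\odot$, symmetric mass ratio $2/9$, and the modes (2,2), (2,1), (3,3), (4,4). The fits used in Refs. [1,11] give $\tau_k/M_z=11.91,\ 11.90,\ 11.57,\ 11.35$. Thus $\tau_{22}\simeq117$ s and $1/\bar\gamma\simeq115$ s, while $K\le0.32$ s$^{-1}$ for LISA and Taiji.

### C. Fisher Information Matrix

We work in the high-SNR linear model $d=\Phi x+u+e$. Here $x=\delta\theta$, the columns of $\Phi$ are the waveform derivatives, and the fiducial waveform has been subtracted. For a set $O$ of recorded samples, the exact FIM is [9]

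$$\Gamma(O)=\Phi_O^T\Sigma_O^{-1}\Phi_O,\tag{10}$$

where $\Sigma$ is restricted to $O$ before inversion. The FIM without gaps, $\Gamma_{\rm opt}$, is assumed invertible.

The PE error $\sigma(\theta)$ of a parameter is the least standard deviation of a linear unbiased estimator. Equivalently,

$$\sigma(\theta)^{-2}=\inf\{x^T\Gamma x:\ x_\theta=1\}.\tag{11}$$

Following Ref. [11], we study $r(\theta)=\sigma_{\rm gap}/\sigma_{\rm opt}$. We write $r_k$ for the corresponding ratio of the error of a complex QNM frequency,

$$\sigma_k=\left[\sigma(\omega_k)^2+\sigma(1/\tau_k)^2\right]^{1/2}.$$

The growth of the error volume per dimension is $\bar r=(\det\Gamma_{\rm opt}/\det\Gamma_{\rm gap})^{1/(2m)}$.

In the free-amplitude model, replacing $t$ by $t+1$ in Eq. (8) is equivalent to the linear map

$$S:\quad\delta\ln z_k\mapsto z_k\,\delta\ln z_k,\qquad\delta A_{kj}\mapsto z_k(\delta A_{kj}+A_{kj}\,\delta\ln z_k).$$

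This map is triangular over the complex numbers, and its real determinant is $e^{-m\bar\gamma\Delta}$. Let $O+n$ be the set $O$ delayed by $n$ samples. Stationarity of the noise gives

$$\Gamma(O+n)=(S^n)^T\Gamma(O)S^n.\tag{12}$$

Since $S$ only multiplies $\delta\ln z_k$ by $z_k$, it follows that

$$\det\Gamma(O+n)=e^{-2m\bar\gamma n\Delta}\det\Gamma(O),\qquad\sigma_k(O+n)=e^{n\Delta/\tau_k}\sigma_k(O).\tag{13}$$

## IV. JOINT OBSERVATION

The FIM of a network is the sum over its channels. By Eq. (8), in a general model it has the form

$$\Gamma=\sum_jJ_j^TM_jJ_j ,\tag{14}$$

where $M_j$ is the free-amplitude FIM of channel $j$ alone and the Jacobian $J_j$ does not depend on the gaps. Matrix inequalities for $M_j$ therefore carry over to every model and network.

The following lemma relates lost information to the prediction of lost samples. Order the samples first by time and then by channel. Let $B$ be a finite set of samples, with duration $\ell_j$ in channel $j$. Let $O$ be disjoint from $B$, with $O\cup B$ containing every sample after the first one in $B$.

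Denote by $V$ the error covariance of the best linear unbiased predictor of $d_B$ from $d_O$ [19], and by $W$ the error covariance when $x$ is known. Let $R_B$ be the diagonal covariance of $e$ on $B$.

**Lemma.** In the free-amplitude model there are rates $\kappa_j\ge0$, independent of $B$ and $O$, with $\sum_j\kappa_j=2m\bar\gamma$, such that

$$R_B\preceq W\preceq V,\qquad\frac{\det\Gamma(O\cup B)}{\det\Gamma(O)}=\frac{\det V}{\det W},\tag{15}$$

$$\det V\le\det R_B\,\exp\Big[\sum_j(\kappa_j+\Omega_j)\ell_j\Big].\tag{16}$$

*Proof.* The set $O$ contains all sufficiently late samples, so $\Gamma(O)$ is invertible. The residual $d_B-\Sigma_{BO}\Sigma_O^{-1}d_O$ is independent of $d_O$. It has covariance $W$ and mean $Ux$, where $U=\Phi_B-\Sigma_{BO}\Sigma_O^{-1}\Phi_O$. Hence

$$\Gamma(O\cup B)=\Gamma(O)+U^TW^{-1}U,\qquad V=W+U\Gamma(O)^{-1}U^T .$$

The identity $\det(I+XY)=\det(I+YX)$ gives the determinant ratio. The white noise on $B$ is independent of all other noise, so $W\succeq R_B$. This proves Eq. (15).

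Next consider one sample $(t,j)$ and the set $F$ of all samples after it. Define

$$e^{\kappa_j\Delta}=\frac{\det\Gamma(F\cup\{(t,j)\})}{\det\Gamma(F)}\ge1 .$$

By Eq. (13), $\kappa_j$ does not depend on $t$, and the product of these ratios over $j$ telescopes to $e^{2m\bar\gamma\Delta}$. For this sample $W=R_je^{\Omega_j\Delta}$, so Eq. (15) gives

$$V=R_je^{(\kappa_j+\Omega_j)\Delta}.\tag{17}$$

For general $B$, the matrix $V$ is the conditional covariance of $d_B$ given $d_O$ under a flat prior on $x$. Its determinant is therefore the product, over samples in $B$, of the variance of each sample given $O$ and the later samples of $B$. Each conditioning set contains the corresponding $F$. Further conditioning cannot increase a Gaussian variance, so each factor is at most the value (17). This proves Eq. (16). ∎

For one channel, $\kappa+\Omega=K$. The eigenvalues of $V/R$ are then at least 1 and have product at most $e^{K\ell}$, so

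$$V\preceq Re^{K\ell}I .\tag{18}$$

## V. RESULTS

### A. Worst-Case Effects

**Result 1.** Suppose that each channel loses a total time of at most $\ell$, a multiple of $\Delta$, in any number of gaps at any positions. In the free-amplitude model, the supremum over all such patterns obeys

$$e^{\bar\gamma\ell}\le\sup\bar r\le\exp\Big[\Big(\bar\gamma+\frac1{2m}\sum_j\Omega_j\Big)\ell\Big].\tag{19}$$

In a general model, every parameter satisfies $r(\theta)\le\max_je^{K_j\ell/2}$.

*Proof.* Apply the Lemma with $B$ the lost samples and $O$ the recorded ones. It gives

$$\ln\frac{\det\Gamma_{\rm opt}}{\det\Gamma_{\rm gap}}\le\sum_j(\kappa_j+\Omega_j)\ell_j\le\Big(2m\bar\gamma+\sum_j\Omega_j\Big)\ell ,$$

which is the upper bound. By Eq. (13), a common gap at the start of the ringdown attains the lower bound.

For one channel, the eigenvalues of $M_{\rm gap}$ relative to $M_{\rm opt}$ are at most 1, and their product is at least $e^{-K\ell}$. Thus $M_{\rm gap}\succeq e^{-K\ell}M_{\rm opt}$, and Eq. (14) gives the last statement. ∎

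In white noise the two sides of Eq. (19) coincide. No splitting or rearrangement of the gaps can then enlarge the error volume more than one initial gap, however strongly the modes overlap.

For the reference source in two channels, $m=24$. With Table I, the upper exponent exceeds the lower by at most 16% for LISA, 20% for Taiji and 29% for TianQin. These margins are proportional to $M_z$. For example, the worst possible loss of 100 s of Taiji data has $\bar r$ between 2.38 and 2.83.

### B. Average Effects of Short Gaps

We compare the gapped network with a network that has no gaps but has raised white floors,

$$P_j(f)\ \longrightarrow\ P_j(f)+(\beta_j-1)P_{0,j}.\tag{20}$$

Let $r_\beta(\theta)$ be the error in this comparison network divided by $\sigma_{\rm opt}(\theta)$. Since $Q+\beta RI\preceq\beta\Sigma$ for $\beta\ge1$, we have $r_\beta\le\max_j\sqrt{\beta_j}$.

**Result 2.** Let each channel have the random gaps of Sec. II. Different channels may share gaps. Suppose that $p_jK_jT_j<1-\sqrt{q_j}$, and set

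$$\beta_j=\left[1-\frac{q_j}{(1-p_jK_jT_j)^2}\right]^{-1}.\tag{21}$$

Then every parameter of a general model satisfies

$$r_{1/p}(\theta)\le\mathbb E\,r(\theta)\le\sqrt{\mathbb E\,r(\theta)^2}\le r_\beta(\theta)\le\max_j\sqrt{\beta_j}.\tag{22}$$

The first inequality holds for all $T_j$. Since $\beta_j=1/p_j+O(K_jT_j)$, the bounds $r_{1/p}$ and $r_\beta$ meet in the limit of short gaps.

*Proof of the lower bound.* The identity $h^T(RI+XX^T)^{-1}h=\min_y[\|y\|^2+\|h-Xy\|^2/R]$ gives

$$x^T\Gamma_{\rm gap}x=\sum_j\min_y\Big[\|y\|^2+\frac1{R_j}\sum_tG_{t,j}\,(\Phi_jx-Q_j^{1/2}y)_t^2\Big].\tag{23}$$

By Eq. (11), $\sigma^{-2}$ is an infimum of affine functions of $G$, and so is concave in $G$. Replacing $G_{t,j}$ by its mean $p_j$ produces the comparison network with $\beta_j=1/p_j$. Jensen's inequality gives $\mathbb E\,r^{-2}\le r_{1/p}^{-2}$. A second application gives $\mathbb E\,r\ge(\mathbb E\,r^{-2})^{-1/2}\ge r_{1/p}$.

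*Proof of the upper bound.* We construct an estimator from the recorded data whose mean variance is no larger than that of the comparison network.

*Step 1: finitely many gaps.* Restore all samples after a time $H$. Using the minimizer of Eq. (23) as a trial vector shows that the added information is at most the tail of a convergent series. The FIM therefore decreases to $\Gamma_{\rm gap}$ as $H\to\infty$. By monotone convergence, it suffices to treat finite $H$, with the last slot ending at $H$.

*Step 2: a completed data stream.* Work in one channel, and write $s=\Phi x+u$. For an interval $B$ of $L$ samples ending at $b$, let $\Pi_B$ be the best linear unbiased predictor of $B$ from the samples $t>b$. We compute it for the free-amplitude model with noise covariance $Q+\beta RI$. It reproduces every element of $\mathcal H$, and its row for sample $t$ depends only on $t$ and $b$.

Raising the floor does not increase $\Omega$, so Eq. (18) applies with $\beta R$ in place of $R$. Subtracting the white noise on $B$ from that bound gives

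$$\mathrm{Cov}(u_B-\Pi_Bu_{>b})+\beta R\,\Pi_B\Pi_B^T\preceq\beta R\,(e^{K\Delta L}-1)I.\tag{24}$$

Set $\tilde d_t=d_t$ for $t>H$. Working from the last slot to the first, define

$$\tilde d_B=\Pi_B\tilde d_{>b}+\frac{G_B}{p}\left(d_B-\Pi_B\tilde d_{>b}\right),\tag{25}$$

where $G_B$ is the value of the window on the slot. This uses only recorded data. Writing $\tilde d=s+v$, we have $v_t=e_t$ for $t>H$ and

$$v_B=\Big(\frac{G_B}p-1\Big)\epsilon_B+\frac{G_B}p\,e_B,\qquad\epsilon_B=u_B-\Pi_B(u+v)_{>b}.\tag{26}$$

For fixed cuts and window, $v$ is linear in the noise and does not depend on $x$.

Given the cuts, $u$, and the values of $G$ and $e$ after $b$, the vector $v_B$ has mean zero. It is thus uncorrelated with $u$ and with $v_{>b}$. Also $\mathbb E(G_B/p-1)^2=q/p$. If $\mathcal A_B$ is the event that $B$ is a slot, then

$$\mathbb E[v_Bv_B^T\mid\mathcal A_B]=\frac RpI+\frac qp\,\mathbb E[\epsilon_B\epsilon_B^T\mid\mathcal A_B].\tag{27}$$

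*Step 3: the covariance of $v$.* We show by downward induction on $n$ that

$$\mathbb E[v_{\ge n}v_{\ge n}^T]\preceq\beta RI,\tag{28}$$

where the average includes the cuts and the window. This holds for $n>H$.

Let $B$ end at $b\ge n$. Attach to each sample an independent Bernoulli variable of mean $p$, and let each slot take the value attached to its last sample. Then $v_{>b}$ depends only on $u$ and on the white noise, Bernoulli variables and cuts within $t>b$. The event $\mathcal A_B$ involves only the cuts inside and at the ends of $B$. Hence $(u,v_{>b})$ is independent of $\mathcal A_B$. The induction hypothesis and Eq. (24) give

$$\mathbb E[\epsilon_B\epsilon_B^T\mid\mathcal A_B]\preceq\beta R\,(e^{K\Delta L}-1)I .$$

Take a vector $g$ supported on $t\ge n$, and let $L_t$ be the number of samples in the slot containing $t$. Distinct slots are uncorrelated. Summing Eq. (27) over $B$ with weights $\Pr(\mathcal A_B)$ therefore yields

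$$\mathbb E(g^Tv)^2\le R\sum_{t>H}g_t^2+R\sum_{t\le H}g_t^2\Big[\frac1p+\frac{q\beta}p\big(\mathbb E\,e^{K\Delta L_t}-1\big)\Big].\tag{29}$$

A slot extends from $t$ by an independent geometric number of samples on each side, possibly truncated at $0$ or $H$. Using $e^{-K\Delta}\ge1-K\Delta$ and Eq. (1),

$$\mathbb E\,e^{K\Delta L_t}\le e^{K\Delta}\Big[\frac\nu{1-(1-\nu)e^{K\Delta}}\Big]^2\le\frac{\nu^2}{(\nu-K\Delta)^2}=\frac1{(1-pKT)^2}.$$

With Eq. (21), the bracket in Eq. (29) is at most $\beta$. This completes the induction.

*Step 4: the estimator.* Apply the best linear unbiased estimator of the comparison network to the streams $\tilde d_j$. For every choice of cuts and windows it is unbiased, and the channels contribute independent errors. Its variance is at least $\sigma_{\rm gap}^2$, by the definition of $\sigma_{\rm gap}$. By Eq. (28), the mean covariance of $u+v$ in each channel is at most $Q+\beta RI$. The mean variance is therefore at most $r_\beta^2\sigma_{\rm opt}^2$. ∎

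Table II evaluates the bound. It holds for each source separately, and hence for any catalog whose members satisfy the condition on $KT$. It is below 2.1 for $KT\le0.57$ and below 1.6 for $KT\le0.47$. For $KT\le0.2$, the bound for one detector is below even the two-detector averages of Ref. [11]. These are short gaps, since $1/K\simeq3$ s for the reference source.

**TABLE II.** Upper bound on the average of $r(\theta)$ at a 75% duty cycle.

| $KT$ | $\to0$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|---|
| $\sqrt\beta$ | 1.155 | 1.19 | 1.24 | 1.31 | 1.43 | 1.67 |

The dependence on mass and mode can also be made explicit. Consider the free-amplitude model with the same $P$ and $\beta$ in every channel. Factor the spectrum as $P/(2\Delta)=|D(e^{2\pi if\Delta})|^2$, with $D$ and $1/D$ bounded and analytic in the unit disk [16]. If $1/D(z)=\sum_nc_nz^n$, the filter $d_t\mapsto\sum_nc_nd_{t+n}$ whitens the data on $t\ge0$ invertibly.

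This filter maps Eq. (7) to a signal of the same form, with amplitudes $A_{kj}/D(z_k)$. By Eq. (8), multiplying the amplitudes of mode $k$ by a common factor divides $\sigma_k$ by the modulus of that factor. Thus $\sigma_k$ depends on the noise only through a factor $|D(z_k)|$. Poisson's formula for $\ln|D|^2$ then gives

$$\ln r_{k,\beta}=\frac12\int_{-1/2\Delta}^{1/2\Delta}\frac{\Delta\,(1-|z_k|^2)}{|e^{2\pi if\Delta}-z_k|^2}\ln\Big[1+(\beta-1)\frac{P_0}{P(f)}\Big]df .\tag{30}$$

Related formulas for pole errors are known in system identification [20].

Equation (22) extends to $r_k$, because variances add and the Euclidean norm is convex. Equation (30) with $\beta=1/p$ is therefore the exact average in the short-gap limit. Its kernel has unit integral and peaks at the QNM frequency. Short gaps cost least when the noise around that frequency lies far above the white floor.

### C. Average Effects of Long Gaps and Joint Observation

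Now let the detectors, labeled by $a$, have independent gaps, with $0<q_a<1$. The channels of one detector share its gaps. Define

$$\Lambda=\sum_a\mu_a,\qquad\Lambda'=\sum_a(1-\varepsilon_a)\mu_a,\qquad\varepsilon_a=\frac{4Nq_a\Delta}{p_aT_a}e^{4N\mu_a\Delta}.\tag{31}$$

We assume $\varepsilon_a<1$. This is a sampling correction that vanishes as $\Delta\to0$. For $N=4$, $p=0.75$, $\Delta=0.25$ s and $T=100$ s, it is 0.014.

**Result 3.** In the free-amplitude model, for every $y>1$,

$$\Pr(r_k\ge y)\ge\Big(\prod_aq_a\Big)\,y^{-\tau_k\Lambda}.\tag{32}$$

The moment $\mathbb E\,r_k^\alpha$ is infinite for $\alpha\ge\tau_k\Lambda$ and finite for $0<\alpha<\tau_k\Lambda'$.

In a general model, suppose that each detector has an invertible FIM without gaps. Then $\mathbb E\,r(\theta)^\alpha$ is infinite for $\alpha>\tau_{\max}\Lambda$ and finite for $0<\alpha<\tau_{\min}\Lambda'$. Here $\tau_{\max}$ and $\tau_{\min}$ are the largest and smallest damping times.

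*Proof.* Below, $c$ denotes positive constants independent of $n$. The form of $S$ gives

$$\|S^n\|\le c(1+n)e^{-n\Delta/\tau_{\max}},\qquad\|S^{-n}\|\le c(1+n)e^{n\Delta/\tau_{\min}}.\tag{33}$$

All detectors lose the first $n$ samples with probability $(\prod_aq_a)e^{-\Lambda(n-1)\Delta}$. In that event $r_k\ge e^{n\Delta/\tau_k}$ by Eq. (13). Taking $n=\lceil\tau_k\ln y/\Delta\rceil$ proves Eq. (32), and with it the divergence for $r_k$. In a general model, Eqs. (12), (14) and (33) give $r(\theta)\ge c\,e^{n\Delta/\tau_{\max}}/(1+n)$ on the same event. Letting $n\to\infty$ proves the divergence there.

For finiteness, let $n_a$ be the start of the first run of $4N$ recorded samples in detector $a$, and let $n_*=\min_an_a$. Such a run determines an element of $\mathcal H$, so it gives an invertible $M_j$. Equations (12)–(14) and (33) imply

$$r_k\le c\,e^{n_*\Delta/\tau_k},\qquad r(\theta)\le c(1+n_*)e^{n_*\Delta/\tau_{\min}}.\tag{34}$$

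Fix a detector, and set $\zeta=e^{\lambda\mu\Delta}$ with $0<\lambda<1-\varepsilon$. The number $L$ of samples in a gap satisfies

$$\mathbb E\,\zeta^L=\frac{(1-e^{-\mu\Delta})\zeta}{1-e^{-(1-\lambda)\mu\Delta}}\le\frac\zeta{1-\lambda},$$

by concavity of $1-e^{-x}$. A recorded stretch has fewer than $4N$ samples with probability at most $4Nq\Delta/(pT)$. Each such stretch, together with the following gap, contributes to $\mathbb E\,\zeta^{n_a}$ a factor of at most

$$\frac{4Nq\Delta}{pT}\,\frac{\zeta^{4N}}{1-\lambda}\le\frac\varepsilon{1-\lambda}<1 .$$

The sum over the number of short stretches converges, so $\Pr(n_a\ge n)\le c\,\zeta^{-n}$. By independence, $\Pr(n_*\ge n)$ decays at every rate below $\Lambda'\Delta$. Equation (34) now gives the finite moments. ∎

Integrating Eq. (32) gives

$$\mathbb E\,r_k\ge1+\frac{\prod_aq_a}{\tau_k\Lambda-1}\qquad(\tau_k\Lambda>1).\tag{35}$$

For one finely sampled detector at a 75% duty cycle, the average exceeds 2.1 once $T>0.82\,\tau_k$, and it diverges at $T=\tau_k$. For $N_d$ detectors with equal $T$, it diverges at $T=N_d\tau_k$. The threshold does not depend on their sensitivities, so it is the same for Taiji–TianQin and Taiji–LISA. For the reference source, $\tau_{\max}/\tau_{\min}<1.05$, which locates the threshold to within 5% for every parameter of a general model.

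Anticipated LISA interruptions include gaps of hours to days [9], far beyond this threshold for $\tau_{22}\simeq117$ s. The divergent mean then reflects events that are effectively lost, whose actual errors would be set by the prior. As $T_a\to\infty$ at fixed duty cycle, each detector is either on or off throughout any fixed initial interval, with probability tending to one. The lost fraction therefore tends to $\prod_aq_a$. This is 25%, 6.25% and 1.6% for one, two and three detectors, and it is a more useful figure than the mean in that regime.

## VI. SUMMARY AND OUTLOOK

We have bounded the effects of data gaps on ringdown PE using the exact likelihood of the recorded samples. Equation (19) controls every gap pattern and is attained in white noise. Equation (22) determines the average for short gaps, with a limiting error ratio of at most 1.155 at a 75% duty cycle. At the same duty cycle, the average is infinite for long gaps. Joint observation adds the recovery rates of the detectors and so extends the range in which the average is finite.

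The factors 2.1 and 1.6 of Ref. [11] are thus specific to a gap ensemble and an analysis method. We have not recomputed them. That work uses tapered signals in the stationary inner product, whereas our ratios describe the best attainable Fisher errors. All of our numbers are evaluations of the formulas above.

The results assume high SNR and known Gaussian noise that remains stationary across gaps. The numerical examples omit the Galactic foreground. An application to time-delay interferometry variables requires their own spectra, with a positive floor, and must allow for the widening of gaps [21]. At a 75% duty cycle, between $KT=2/3$ and the divergence threshold, we give lower bounds and finiteness but no explicit upper bound on the average. Closing that interval, and including phase offsets across gaps, remain open problems.
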